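\documentclass[11pt]{amsart}
\usepackage{parskip}
\usepackage{geometry, amsmath, amssymb, amsthm, amscd}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\del}{\partial}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}

\title[Infinitely many surfaces with the same boundary and group]{Infinitely many surfaces in $D^4$ with the same boundary and fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In every positive genus, we construct transverse knots which bound infinitely many symplectic surfaces in the standard symplectic $4$-disk whose complements have infinite cyclic fundamental group and are pairwise non-homeomorphic. The group of any ribbon surface of smaller genus can be prescribed instead. We also determine exactly which collections of lattices occur as intersection forms of the double branched covers of symplectic surfaces with a common boundary knot and infinite cyclic group. The appendix contains the arithmetic needed for this.
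\end{abstract}

\maketitle

\section{Introduction}

A transverse knot in the standard contact $3$-sphere $(S^3,\xi_{st})$ may bound many symplectic surfaces in the standard symplectic $4$-disk $(D^4,\omega_{st})$. The examples in \cite{Ge,Au} and the infinite families in \cite{BV} are told apart by the fundamental group of the complement, which we call the \emph{group} of the surface. Oba \cite{Oba} found pairs with group $\Z$ whose double branched covers have different intersection forms. Hayden \cite{Hay} later found pairs which are topologically but not smoothly isotopic. These works leave two questions about topological types. Can there be infinitely many of them when the boundary and the group are fixed? Which intersection forms can occur together?

Our main theorem answers the first question.

\begin{theorem}\label{thm: main}
Let $G$ be the group of an oriented ribbon surface of genus $h$ in $D^4$ with connected boundary, and let $g>h$. There is a family $\{S_j(n)\}_{j,n\in\Z_{\geq0}}$ of symplectic surfaces of genus $g$ in $(D^4,\omega_{st})$ such that:
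\begin{enumerate}
\item For each $n$,
\begin{enumerate}
\item all the $S_j(n)$ have the same boundary, a transverse knot $K(n)$,
\item $\pi_1(D^4\setminus S_j(n))\cong G$ for all $j$, and
\item the complements $D^4\setminus S_j(n)$ are pairwise non-homeomorphic, so that no two of the surfaces are topologically isotopic;
\end{enumerate}
\item The knots $K(n)$ are hyperbolic and have distinct smooth knot types.
\end{enumerate}
\end{theorem}

Symplectic surfaces with transverse boundary are ribbon \cite{BO}, so every possible group is covered. For $G=\Z$ the theorem applies to all $g\geq1$. This range is optimal, because disks with group $\Z$ and the same boundary are topologically isotopic \cite{CP1}.

For a suitable group, the infinitely many surfaces can be distinguished by their double branched covers, as the pairs in \cite{Oba} are.

\begin{theorem}\label{thm: covers}
Let $G$ be the group of the knot $T_{3,7}\#T_{2,3}$ and let $g\geq1$. Then the conclusion of Theorem~\ref{thm: main} holds with {\rm(c)} replaced by the following: the double covers of $D^4$ branched along the $S_j(n)$ are pairwise non-homeomorphic.
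\end{theorem}

This cannot happen for the group $\Z$ (Remark~\ref{rem: finite}), and in that case we answer the second question completely. Call two lattices \emph{locally isomorphic} if they are isomorphic over $\R$ and over the $p$-adic integers for every $p$, that is, if they belong to the same genus of lattices.

\begin{theorem}\label{thm: lattices}
For integral lattices $Q_0,\dots,Q_k$ of positive rank, the following are equivalent:
\begin{enumerate}
\item Some transverse knot bounds symplectic surfaces $S_0,\dots,S_k$ with group $\Z$ whose double branched covers have intersection forms $Q_0,\dots,Q_k$;
\item The $Q_i$ are even, have odd determinant, and are locally isomorphic.
\end{enumerate}
If these hold, then there are infinitely many hyperbolic knots as in {\rm(1)}.
\end{theorem}

For instance, one transverse knot bounds symplectic surfaces of genus $12$ realizing all $24$ even unimodular positive definite lattices of rank $24$. For related work on Seifert surfaces, without symplectic conditions, see \cite{HKMPS,Fe,AFMW}.

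To prove the first two theorems, we take a braided satellite of a symplectic annulus and rotate one of its ends. This is a relative of the braiding in \cite{FS,ADK} and the partial conjugations in \cite{BV,Oba}. The invariant behind Theorem~\ref{thm: main} is a determinant version of the automorphism invariant of Conway, Piccirillo and Powell \cite{CP2,CPP}, which gave infinite families of disks in punctured $\mathbb{CP}^2$ in \cite{CDM}. We pass from relative to absolute statements by making the boundary hyperbolic, in the spirit of \cite{AR}. Theorem~\ref{thm: lattices} comes from a realization of Kneser's neighboring lattices \cite{Kn} by symplectic disks.

A \emph{Stein filling} of a contact manifold is a Stein domain having it as contact boundary. Oba's pairs give Stein fillings with the same fundamental group and homology but different intersection forms. Our construction extends this as follows.

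\begin{corollary}\label{cor: Stein}
Let $Q$ be an even lattice of odd determinant and positive rank. There are infinitely many hyperbolic contact $3$-manifolds, each of which has simply connected Stein fillings realizing all lattices locally isomorphic to $Q$ as intersection forms.
\end{corollary}

\section{Surfaces built from Legendrian bands}

\subsection{Legendrian bands}

Links and surfaces are oriented, surfaces are compact and properly embedded, and transverse links are positively transverse.

A \emph{Legendrian arc on} a transverse link $L$ is an embedded Legendrian arc $e$ which meets $L$ exactly in its end points. It has a neighborhood in which $\xi_{st}=\ker(dz-y\,dx)$, the arc is a segment of the $x$-axis, and $L$ consists of the vertical lines through its ends.

\begin{definition}
The transverse link $L+e$ is obtained by inserting a positive half twist between these two lines in a thin neighborhood of $e$. We call this operation \emph{attaching the band} $e$. A \emph{birth} adds to $L$ a standard transverse unknot in a small Darboux ball.
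\end{definition}

The link $L+e$ is well defined up to transverse isotopy supported near $e$. Smoothly, it results from an oriented band move with core $e$. Every arc with ends on $L$ is isotopic to a Legendrian one, and stabilizing $e$ adds a full twist to the band.

Call a surface in $D^4$ with transverse boundary \emph{admissible} if it is smoothly isotopic rel boundary to a symplectic surface. It suffices to construct admissible surfaces, and for this we use the following known fact.

\begin{lemma}[{\cite[Lemma 3.2]{Hay}, \cite[Section 2]{EG}}]\label{lem: admissible}
An admissible surface remains admissible when it is extended, in a collar added to $D^4$, by a birth, a Legendrian band, or the trace of a transverse isotopy.
\end{lemma}

\begin{lemma}\label{lem: crossing}
Let $e,e'$ be members, possibly equal, of a finite set of disjoint Legendrian arcs on $L$. Let $\delta$ be an embedded path from the interior of $e$ to the interior of $e'$, otherwise disjoint from $L$ and the arcs. For either sign, there is a Legendrian deformation of $e$ supported near $\delta$ during which $e$ crosses $e'$ exactly once, with that sign.
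\end{lemma}

\begin{proof}
Take a ball around $\delta$ which meets $e$ and $e'$ in two short subarcs. A generic Legendrian isotopy of the first subarc which pushes one of its points through the second has finitely many crossings. Stop after the first one. Near this crossing there are Darboux coordinates in which the second subarc is the $y$-axis. Its front is then a point, and the front of the first subarc moves vertically over this point. To get the opposite sign, stop just before the crossing, and let the reversed strand of a small Reidemeister~I loop move over the point instead.
\end{proof}

On the level of homotopy, this deformation inserts into $e$ the meridian of $e'$ reached along $\delta$, or its inverse.

\subsection{Exteriors and double branched covers}\label{sec: exteriors}

Write $E(L)$ and $X(S)$ for the exteriors of a link and a surface, and $\Sigma(L)$ and $\Sigma(S)$ for their double branched covers. Put $\Lambda=\Z[t^{\pm1}]$ and $|a|^2=a(t)a(t^{-1})$. Homology with coefficients in a $\Lambda$-module is twisted so that meridians act by $t$. The equivariant intersection form on $H_2(X(S);\Lambda)$ is denoted by $\lambda$.

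We recall the handle decompositions from \cite[Sections 6.2 and 6.3]{GS}. A birth adds a $1$-handle to $X(S)$. A band $e$ adds a $2$-handle along a circle $r(e)$ which runs along $e$, around $L$, back along $e$, and around $L$ in the opposite sense. The resulting relation identifies the meridians at the two ends of $e$ and depends only on the homotopy class of $e$.

Suppose that $S$ is connected with group $\Z$, and attach bands $e_1,\dots,e_r$. Capping off the cores of the $2$-handles by chains in the infinite cyclic cover of $X(S)$ gives classes $h_i$, and the second homology of the new exterior is $H_2(X(S);\Lambda)\oplus\bigoplus_i\Lambda h_i$.

\begin{lemma}\label{lem: tuning}
In this situation, a crossing of $e_i$ through $e_j$ changes $\lambda(h_i,h_j)$ by $\pm t^s|1-t|^2$ if $i\neq j$, and by $\pm(t^s+t^{-s})|1-t|^2$ if $i=j$. The sign and $s\in\Z$ can be prescribed. A full twist of the band $e_i$ changes $\lambda(h_i,h_i)$ by $\pm|1-t|^2$. Consequently, crossings and stabilizations can add $|1-t|^2$ times any Hermitian matrix over $\Lambda$ to $(\lambda(h_i,h_j))$, without changing the pairings with $H_2(X(S);\Lambda)$.
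\end{lemma}

\begin{proof}
A crossing induces a framed regular homotopy of the circles $r(e_i)$. We add its trace to the caps, and $\lambda$ changes by the count of its double points. In the cover, $r(e_i)$ runs along $(1-t)$ times a lift of $e_i$. The four double points therefore contribute $\pm t^s(1-t)(1-t^{-1})$, together with the conjugate term if $i=j$. By Lemma~\ref{lem: crossing} the sign is arbitrary, and so is $s$, since $\delta$ may wind around $\del S$. A full twist of the band is a full twist of these two framed strands, which gives the remaining formula.
\end{proof}

In the double branched cover, a birth again adds a $1$-handle. An arc $e$ lifts to a knot $\tilde e\subset\Sigma(L)$, and the band adds a $2$-handle along $\tilde e$. A full twist of the band changes the framing by $\pm2$. The covering involution reverses each lifted knot, so a crossing of arcs lifts to two crossings of the same sign. Recall also that $\Sigma(S)$ is spin, and that it is simply connected if $S$ has group $\Z$.

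\begin{lemma}\label{lem: hyperbolic}
From any transverse knot $K_0$, one birth and one Legendrian band produce transverse knots $K$ of infinitely many knot types such that $K$ and $\Sigma(K)$ are hyperbolic, and the inclusion of $E(K_0)$ into the exterior of the concordance is a homotopy equivalence.
\end{lemma}

\begin{proof}
A compact orientable $3$-manifold is \emph{excellent} if it is Haken, boundary-irreducible, atoroidal and anannular. We use two results of Myers \cite[Theorem 1.1, Lemma 2.1]{My}. First, a proper arc in a compact connected orientable $3$-manifold without boundary spheres is homotopic rel ends to an arc with excellent exterior. Second, gluing two excellent manifolds along a connected subsurface of their boundaries gives an excellent manifold, provided that the subsurface has negative Euler characteristic and that it and its complements in the boundaries are incompressible.

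Let $L$ be obtained from $K_0$ by a birth, and join its components by a trivial arc. Choose a connected Seifert surface for $L$ of positive genus which misses the interior of the arc, and let $M$ be $S^3$ cut open along it. Homotope the arc in $M$ to an arc $e$ with excellent exterior. Now $\Sigma(L)$ is the union of two copies of $M$. Hence the exterior of $\tilde e$ is the union of two excellent manifolds along the twice-punctured surface $\del M$. The rest of each boundary is a nonseparating annulus, so the second result applies. By Thurston's theorem, $\tilde e$ is a hyperbolic knot.

Make $e$ Legendrian, stabilize it $n$ times, and let $K=L+e$. The manifolds $\Sigma(K)$ are Dehn surgeries on $\tilde e$ along distinct slopes. For large $n$ they are hyperbolic and have infinitely many different volumes. The covering involution is then conjugate to an isometry \cite{BLP}, and the complement of its fixed geodesic is hyperbolic \cite{Ko}. Thus $K$ is hyperbolic. Since $e$ is homotopic to the trivial arc, the two handles of the concordance exterior cancel up to homotopy.
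\end{proof}

By Mostow rigidity, $\pi_1(E(K))$ and $\pi_1(\Sigma(K))$ have finite outer automorphism groups.

\subsection{Braided satellites of annuli}\label{sec: satellites}

Let $A$ be a symplectic annulus with transverse boundary and group $\Z$. Put $V=S^1\times D^2$ and $T=\del V$. Identify a tubular neighborhood of $A$ with $V\times[-1,1]$ in such a way that the longitude $\ell=S^1\times\{1\}\subset T$ is null-homotopic in $X(A)$. Let $\mu\subset T$ be the meridian.

Let $\hat\beta\subset V$ be a connected closed $m$-braid with exterior $C$, and set $F=\hat\beta\times[-1,1]$. After shrinking $\hat\beta$ towards the core of $V$, the annulus $F$ is $C^1$-close to a covering of $A$. Hence it is symplectic and has transverse boundary. We have
\begin{equation}\label{eq: decomposition}
X(F)=X(A)\cup_{T\times[-1,1]}(C\times[-1,1]),\qquad E(\del F)=C_-\cup_{T_-}E(\del A)\cup_{T_+}C_+,
\end{equation}
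where $C_\pm=C\times\{\pm1\}$ and $T_\pm=T\times\{\pm1\}$. The map $\pi_1(T)\to\pi_1(X(A))$ is onto with kernel generated by $\ell$. So the group of $F$ is $\pi_1(C)/\langle\langle\ell\rangle\rangle$. This is the group of the knot $\hat\beta\subset S^3$, and $\mu$ is the class of the braid axis.

Let $\gamma$ be $\mu$ or $\ell$. Rotating $\hat\beta\times\{1\}$ once in the direction $\gamma$ gives a loop of links, all transverse if $\hat\beta$ is close enough to the core. The corresponding ambient isotopy ends with the Dehn twist $\tau$ along $T_+$ in the direction $\gamma$.

Suppose that we are given a cobordism from $\del F$ to a knot $K$, made of births and Legendrian bands, with exterior $W$. Let $S_j$ be the union of $F$, $j$ copies of the trace of the loop, and this cobordism. By Lemma~\ref{lem: admissible} each $S_j$ is admissible with boundary $K$, and its exterior is
\begin{equation}\label{eq: Xj}
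X_j=X(F)\cup_{\tau^j}W.
\end{equation}

\section{Proof of Results}

\subsection{Proof of Theorem \ref{thm: main}}

Put $\Gamma=\Q[t^{\pm1}]$. Since $H_1(G;\Z)=\Z$, the module $H_1(G;\Gamma)$ is torsion. Choose $m>1$, not a prime power, and $N\geq1$ so that the order of this module is prime to
\[
p=|q|^2f(t^m),\qquad\text{where $q$ is the $m$th cyclotomic polynomial and } f=1+N|1-t|^2.
\]
This is possible because different choices give coprime factors. The polynomial $p$ is symmetric and $p(1)=1$, so $p\equiv1$ modulo $|1-t|^2$. Set
\[
R=\Gamma/(p)=R_1\times R_2,\qquad R_1=\Gamma/(q^2),\quad R_2=\Gamma/(f(t^m)).
\]
In $R_1$, the element $t^m-1$ is a unit times $q$. In $R_2$ it is a unit, and $t$ has infinite order since $f$ has a real root greater than $1$.

\begin{lemma}\label{lem: iso}
Let $S$ be a connected surface with group $\Z$ or $G$, and let $X=X(S)$. Then $H_1(X;R)=0$ and $H_2(X;R)=H_2(X;\Lambda)\otimes R$. If $\lambda$ takes values in $p\Lambda$, then $H_2(E(\del S);R)\to H_2(X;R)$ is an isomorphism.
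\end{lemma}

\begin{proof}
The modules $H_0(X;\Gamma)$ and $H_1(X;\Gamma)$ have order prime to $p$. The universal coefficient theorem gives the first statement. With duality, it also shows that $H_3(X,\del X;R)=0$ and that $H_2(X;R)\to H_2(X,\del X;R)$ is the adjoint of $\lambda\otimes R$. If this form vanishes, then $H_2(\del X;R)\cong H_2(X;R)$. Finally $\del X=E(\del S)\cup(S\times S^1)$, and both $S\times S^1$ and $\del S\times S^1$ are $R$-acyclic because $1-t$ is a unit in $R$.
\end{proof}

\emph{The annulus.} The positive Hopf band is a disk with one Legendrian band, and its form is $\pm|1-t|^2$ by the twist formula of Lemma~\ref{lem: tuning}. Apply $N$ self-crossings with $s=0$ and $N$ with $s=1$, with suitable signs. We obtain a symplectic annulus $A$ with group $\Z$ and form $\pm|1-t|^2f$. A self-crossing changes the linking number of the two components of $\del A$ by $\pm2$, so this number is odd.

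Let $F$ be the satellite of $A$ given by $\beta=\sigma_1\cdots\sigma_{m-1}$, and write $E=E(\del F)$. As $\hat\beta$ is unknotted in $S^3$, the group of $F$ is $\Z$. On the pieces in \eqref{eq: decomposition} we use the coefficients restricted from $X(F)$, so that $\mu$ acts by $t^m$ and $\ell$ acts trivially. Filling $C$ along $\ell$ gives the exterior of the unknot, and the Mayer--Vietoris sequence yields
\begin{equation}\label{eq: cable}
H_2(C;\Lambda)=0,\qquad H_1(C;\Lambda)\cong H_1(T;\Lambda)=\Lambda/(t^m-1)\cdot\ell.
\end{equation}
It follows from \eqref{eq: decomposition} that $H_2(X(F);\Lambda)=H_2(X(A);\Lambda)$. This module is free on one generator $v$, and
\[
\lambda(v,v)=\pm|1-t^m|^2f(t^m)\in p\Lambda.
\]
By Lemma~\ref{lem: iso}, $H_2(E;R)\cong H_2(X(F);R)=Rv$.

Let $\tau$ be the twist in the direction $\ell$. We lift it to the infinite cyclic cover of $E$ so that it is the identity away from the preimage of a collar of $T_+$.

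\begin{lemma}\label{lem: twist}
After exchanging the two ends of $A$ if necessary, $\tau$ acts on $H_2(E;R)$ as multiplication by $u=(1+\epsilon,1)\in R_1\times R_2$, where $0\neq\epsilon\in qR_1$. In particular, $u^j=\pm t^s$ only if $j=0$.
\end{lemma}

\begin{proof}
For $c\in H_2(E;R)$, let $\del_\pm c\in H_1(T_\pm;R)$ be its Mayer--Vietoris boundaries. The class $\tau_*c-c$ is represented, up to sign, by the cycle on $T_+$ obtained by sweeping $\del_+c$ once along $\ell$. The torus is $R_2$-acyclic, so $\tau_*=1$ over $R_2$.

Over $R_1$, the K\"unneth formula gives
\[
H_1(T;R_1)=qR_1\cdot\mu\oplus(R_1/q)\cdot\ell,\qquad H_2(T;R_1)=qR_1\cdot[T].
\]
Sweeping maps the first summand isomorphically onto $H_2(T;R_1)$ and kills the second. On $X(A)$ the coefficient systems $qR_1$ and $R_1/q$ are trivial. Since $\del A$ has nonzero linking number, $T_+\to E(\del A)$ is a rational homology equivalence, and hence an $R_1$-homology equivalence. So $q$ annihilates $H_2(E(\del A);R_1)$. It also annihilates $H_2(C_\pm;R_1)$, by \eqref{eq: cable}.

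A generator $c$ of $H_2(E;R_1)\cong R_1$ is not annihilated by $q$. Therefore one of $\del_\pm c$ is nonzero, and we name the ends so that $\del_+c\neq0$. This class dies in $H_1(C_+;R_1)$, into which $(R_1/q)\cdot\ell$ injects by \eqref{eq: cable}. Thus its $\mu$-component is nonzero, and $\tau_*c-c$ is the image of a nonzero element of $H_2(T_+;R_1)$.

It remains to check that $H_2(T_+;R_1)$ injects into $H_2(X(F);R_1)=R_1v=H_2(X(A);R_1)$. By Alexander duality the torus generates $H_2(X(A);\Z)$, so
\[
H_2(T_+;R_1)=H_2(T_+;qR_1)\cong H_2(X(A);qR_1).
\]
The last module injects into $H_2(X(A);R_1)$ because $X(A)$ has no $3$-handles. This proves the formula for $u$. If $u^j=(1+j\epsilon,1)$ equals $\pm t^s$, then the second coordinate forces $\pm t^s=1$ in $\Lambda$, and the first forces $j=0$.
\end{proof}

\emph{The cobordism.} After adding trivial handles, we may assume that the given ribbon surface has genus $g-1$. Its boundary sum with $F$ is obtained from $F$ by births and bands $e_1,\dots,e_r$, all lying in a ball which meets $\del F$ in an unknotted arc. Make the cores Legendrian. This only adds full twists to the bands, so the group is still $G$. Outside the ball, attach one more Legendrian band $e_0$ joining the two components of $\del F$. Its relation already holds in $\pi_1(X(F))=\Z$. The result is an admissible surface $S$ of genus $g$ with connected boundary and group $G$.

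We now arrange that the form of $S$ takes values in $p\Lambda$. Let $F'$ consist of $F$, the births, and auxiliary trivial bands in the ball which join the new unknots to $\del F$ and miss the $e_i$. Then $F'$ is isotopic to $F$. Let $S'$ be $F'$ with $e_0,\dots,e_r$ attached. Since the auxiliary bands may be attached last, $X(S)\subset X(S')$, and it suffices to treat $S'$. The module $H_2(X(S');\Lambda)$ has the basis $v,h_0,\dots,h_r$.

For $i\geq1$ the circle $r(e_i)$ is null-homotopic in $E(\del F')$. Capping it off there gives $\lambda(v,h_i)=0$. Inserting into $e_0$ a loop $\gamma$ of linking number zero changes $[r(e_0)]\in H_1(E(\del F');\Lambda)$ by a unit times $(1-t)[\gamma]$. As $1-t$ divides $p-1$, we can choose $e_0$ so that $[r(e_0)]$ is divisible by $p$. We then cap off $r(e_0)$ by a chain in the boundary plus $p$ times a chain in $X(F')$, and obtain $\lambda(v,h_0)\in p\Lambda$. Finally, since $|1-t|^2$ divides $p-1$, Lemma~\ref{lem: tuning} allows us to multiply the matrix $(\lambda(h_i,h_j))$ by $p$. This last step preserves the homotopy classes of the arcs, and hence the group of $S$.

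Extend $S$ by one of the concordances of Lemma~\ref{lem: hyperbolic}, ending at a knot $K$. This changes neither the group nor the form. We now have a cobordism from $\del F$ to $K$, and thus surfaces $S_j$ with exteriors \eqref{eq: Xj}. The form of $X_0$ takes values in $p\Lambda$. The map $\pi_1(E)\to\pi_1(X(F))=\Z$ is the linking number, which $\tau$ preserves. So $\pi_1(X_j)\cong G$ for all $j$, by van Kampen's theorem.

\emph{The determinant.} The pair $(W,E)$ has only $1$- and $2$-handles. Thus $H_2(W,E;\Lambda)$ is the kernel of a map of finitely generated free modules. It is free, since $\Lambda$ has global dimension two and its finitely generated projective modules are free. Fix a basis for it. The exact sequence
\[
0\to\Lambda v\to H_2(X_j;\Lambda)\to H_2(W,E;\Lambda)\to0
\]
provides a basis of $H_2(X_j;\Lambda)$ consisting of $v$ and lifts of the fixed basis. By Lemma~\ref{lem: iso}, tensoring this sequence with $R$ gives the lower row of the diagram
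\[
\begin{CD}
0@>>>H_2(E;R)@>>>H_2(W;R)@>>>H_2(W,E;R)\\
@. @V{u^j}V{\cong}V @VV{\iota_j}V @|\\
0@>>>Rv@>>>H_2(X_j;R)@>>>H_2(W,E;R)@>>>0.
\end{CD}
\]
The isomorphism $H_2(E(K);R)\to H_2(X_0;R)$ of Lemma~\ref{lem: iso} factors through $\iota_0$. So $\iota_0$ is onto, and the upper row is short exact. Consequently every $\iota_j$ is an isomorphism, and so is $H_2(E(K);R)\to H_2(W;R)$. In our bases,
\begin{equation}\label{eq: det}
\det(\iota_j\iota_i^{-1})=u^{j-i}.
\end{equation}

Suppose that a homeomorphism $\Psi\colon D^4\setminus S_i\to D^4\setminus S_j$ induces the trivial outer automorphism of $\pi_1(S^3\setminus K)$ on the boundary. Its restriction to the aspherical manifold $S^3\setminus K$ is then homotopic to the identity. Hence $\Psi$ has a lift to the infinite cyclic covers which induces $\iota_j\iota_i^{-1}$ on $H_2(\,\cdot\,;R)$. This lift also induces an isomorphism on $H_2(\,\cdot\,;\Lambda)$, whose determinant is a unit $\pm t^s$ of $\Lambda$. By \eqref{eq: det} and Lemma~\ref{lem: twist}, we get $i=j$.

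It follows that each homeomorphism type occurs at most $|\mathrm{Out}(\pi_1(E(K)))|$ times among the complements, and an infinite subfamily satisfies (1). Varying $K$ as in Lemma~\ref{lem: hyperbolic} gives (2). \qed

\begin{remark}
The annulus uses up one unit of genus. For a general group $G$, we do not decide whether there can be infinitely many topological types in the smallest genus in which $G$ occurs.
\end{remark}

\subsection{Proof of Theorem \ref{thm: covers}}

The knot $J=T_{3,7}\#T_{2,3}$ is the closure of $(\sigma_1\sigma_2)^7\sigma_3^3$. Let $x_1,\dots,x_4\in G$ be the meridians given by a geometric basis in one page. Then $G$ is the amalgamated product of the torus knot groups $\langle x_1,x_2,x_3\rangle$ and $\langle x_3,x_4\rangle$ along $\langle x_3\rangle$. Their centers are generated by the regular fibers $z=(x_1x_2x_3)^7$ and $z'=(x_4x_3)^3$.

We first find a braid representative of $J$ whose axis has the class $zz'$. The class of the axis is the product of the tuple of meridians. A change of geometric basis acts on the tuple by Hurwitz moves, and a Markov stabilization can repeat its first or its last entry. Any entry can be carried unchanged to either end by Hurwitz moves. Repeating it there and undoing the moves, we add a copy of this entry at that end of the original tuple. Since the positive word $zz'$ contains $x_1x_2x_3x_4$ as a subword, we obtain a braid $\beta$ with closure $J$ and $\mu=zz'$. In particular, $\mu$ commutes with $x_3$.

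Let $F$ be the satellite of the positive Hopf band given by $\beta$, so that its group is $G$. Let $\tau$ be the twist in the direction $\mu$. Take a base point on $T_-$, and join it to $T_+$ by a path in $E(\del A)$ which is homotopic in $X(A)$ to $\{\mathrm{pt}\}\times[-1,1]$. A loop $y$ in $C$ then gives based loops $y^\pm$ in $C_\pm$. For a suitable sense of rotation, the gluing map in \eqref{eq: Xj} sends
\[
y^-\mapsto y,\qquad y^+\mapsto\mu^jy\mu^{-j}\qquad\text{in } G.
\]
Represent $x_3$ and $x_4$ by meridians in $C$. Join the components of $\del F$ by a Legendrian band with relation $x_3^-=x_3^+$. Then add $g-1$ interlaced pairs of trivial bands and a concordance from Lemma~\ref{lem: hyperbolic}. The resulting surfaces $S_j$ have genus $g$. They all have group $G$, because $x_3=\mu^jx_3\mu^{-j}$ holds in $G$.

Let $\bar G=G/\langle\langle x_3^2\rangle\rangle$, and let $\rho_j\colon\pi_1(W)\to\pi_1(X_j)\to\bar G$ be the natural map. The element $(x_4^+)^{-1}(\mu^-)^jx_4^-(\mu^-)^{-j}$ lies in $\ker\rho_i$ exactly when $\mu^{j-i}$ commutes with $x_4$ in $\bar G$. Now $\bar G$ is an amalgamated product along $\langle x_3\rangle=\Z/2$. Its second factor is the symmetric group on three letters, where $z'=1$ and $x_4\notin\langle x_3\rangle$. In its first factor $z$ has infinite order, because the regular fiber of $\Sigma(T_{3,7})$, the Brieskorn sphere of type $(2,3,7)$, does. By the normal form theorem, no nonzero power of $\mu=z$ commutes with $x_4$. Thus the $\ker\rho_j$ are pairwise distinct.

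Since $W$ is built on $E(K)$ with $2$- and $3$-handles, $\pi_1(E(K))\to\pi_1(W)$ is onto. Hence the kernels of the maps $\pi_1(E(K))\to\bar G$ are distinct as well. They contain the squares of meridians and consist of loops of even linking number. So the kernels of
\[
\pi_1(\Sigma(K))\to\pi_1(\Sigma(S_j))
\]
are pairwise distinct. Homeomorphic covers have kernels in the same orbit of the finite group $\mathrm{Out}(\pi_1(\Sigma(K)))$. We conclude by passing to a subfamily and varying $K$. \qed

\subsection{Proof of Theorem \ref{thm: lattices}}

Assume (1), and let $K$ be the common boundary. All the $S_i$ have Euler characteristic $-sl(K)$, so they have the same genus $g$, and $Q_i$ has rank $2g$. Its signature is that of $K$ \cite{KT}. Since $\Sigma(S_i)$ is spin and simply connected, $Q_i$ is even and presents the linking form of $\Sigma(K)$. This form has odd order, so it determines its quadratic refinement. Even lattices with the same rank, signature and discriminant quadratic form are locally isomorphic \cite[Corollary 1.9.4]{Ni}. This proves (2).

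Conversely, assume (2). The rank is even, say $2g$, and we may suppose that $k\geq1$. Proposition~\ref{prop: arithmetic} gives the following data:
\begin{itemize}
\item integers $d_j=1-2n_jD_{j-1}$ for $1\leq j\leq k$, where $n_j\in\Z$, $D_j=d_1\cdots d_j$, $D_0=1$ and $D=D_k$;
\item a free abelian group $P$ of rank $2g$ with a rational symmetric bilinear form $Q$;
\item surjections $\phi\colon P\to\Z/D$ and $\psi_j\colon P\to\Z/d_j$.
\end{itemize}
They satisfy
\begin{equation}\label{eq: sublattices}
Q_0\cong Q|_{\ker\phi},\qquad Q_i\cong Q|_{\{\phi\equiv0\ (D/d_i),\ \psi_i=0\}}\quad(i\geq1),
\end{equation}
and, for any integral lifts of $\phi$ and the $\psi_j$, the symmetric form $B$ defined by
\begin{equation}\label{eq: B}
B(y,y)=Q(y,y)+8\phi(y)\sum_j\psi_j(y)/d_j
\end{equation}
is integral and even. Modulo $2$, the form $B$ agrees with $Q$, which is alternating and nondegenerate. As $SL_{2g}(\Z)\to SL_{2g}(\Z/2D)$ is onto, we can choose a basis $y_1,\dots,y_{2g}$ of $P$ which is a standard symplectic basis modulo $2$ and in which $\phi=(1,0,\dots,0)$.

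We will attach bands to a stabilized unknot so that $k+1$ different subsets of them cancel the stabilizations.

\emph{The arcs.} Consider closed $(k+1)$-braids in the complement $(S^1\times\R^2,\ker(d\theta+r^2d\varphi))$ of the braid axis, with one marked point at the origin and $k$ on a small circle. Let $\sigma_j$ now denote the half twist along the $j$th radius. The closure $U$ of $\sigma_1^{-1}\cdots\sigma_k^{-1}$ is a transverse unknot. Let $a_j$ and $b_j$ be copies of the $j$th radius just before and just after $\sigma_j^{-1}$. They are Legendrian arcs on $U$, and attaching either one inserts $\sigma_j$. If we attach one arc of each pair, we get the closure of the trivial braid, which bounds $k+1$ standard symplectic disks. If we attach all $2k$ arcs, we get a knot.

Draw the strands as boundaries of stacked disks and the half twists as bands. The $j$th disk, its negative band, and $a_j,b_j$ lie in a ball which meets the central strand in an unknotted arc, and these balls are disjoint. Let $x$ be a meridian of the central strand outside the balls. After one of $a_j,b_j$ is attached, the tangle in the $j$th ball is an unknotted arc and a split unknot, joined trivially by the other arc. Its group is free on $x$ and a meridian $x_j$, where $x=x_j$ is the relation of the other arc. A meridian of the attached arc is conjugate to $(x_jx^{-1})^{\pm1}$.

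Choose based meridians $\alpha_j$ of $a_j$ and $\beta_j$ of $b_j$ which represent $x_jx^{-1}$ when the respective arc is attached. Words in $x,\alpha_j,\beta_j$ describe loops in the complement of $U$ and the arcs. For any choice of one arc from each pair, the group of the resulting unlink is free on $x$ and the letters of the chosen arcs. The class of a loop is found by deleting the other letters.

Put $[w,x]=wxw^{-1}x^{-1}$. We shall specify words $w_j$ in $x,\alpha_1,\dots,\alpha_k$ lying in the normal closure of $\alpha_j$, and words $g_1,\dots,g_{2g}$ in all the letters with $x$-exponent sum zero. By Lemma~\ref{lem: crossing}, applied along disjoint paths, we can move $b_j$ by a Legendrian isotopy which crosses only $a_j$ so that its relation becomes $x_j=w_jxw_j^{-1}$, that is,
\begin{equation}\label{eq: relation}
\alpha_j=[w_j,x].
\end{equation}
Next add Legendrian arcs $c_1,\dots,c_{2g}$, away from the supports of these isotopies, so that $c_l$ follows $g_l$ and has relation $[g_l,x]=1$. We put their ends on one interval of $U$ outside the balls, with $c_{2l-1},c_{2l}$ as the only interlaced pairs. Attaching all $2k+2g$ bands gives a transverse knot $K$.

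Let $O_0=\{a_1,\dots,a_k\}$, and let $O_i$ be $O_0$ with $a_i$ replaced by $b_i$. The move of $b_i$ is undone by a contact isotopy fixing $U$ and all arcs except $a_i,b_i$. So $U+O_i$ still bounds $k+1$ standard disks. Let $S_i$ be their union with the remaining $k+2g$ bands. It is an admissible surface of genus $g$ with boundary $K$. Its group is generated by $x$ and the letters of $O_i$. With the other letters deleted, it satisfies \eqref{eq: relation} for $j\neq i$ and $[g_l,x]=1$ for all $l$.

\emph{The words.} For a word $w$ with $x$-exponent sum zero and a letter $\eta\neq x$, let $\kappa_\eta(w)$ be the exponent sum of $\eta$ in $w$, where each occurrence is weighted by $(-1)^s$ and $s$ is the exponent sum of $x$ preceding it. The function $\kappa_\eta$ is additive, and $\kappa_\eta([w,x])=2\kappa_\eta(w)$.

Put $Y_j=\alpha_1\cdots\alpha_j$, with $Y_0=1$ and $Y=Y_k$. Define words $\rho_j(\eta)$ in $x$ and a variable $\eta$, and the words $w_j$, by
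\begin{gather*}
\rho_0(\eta)=\eta,\qquad \rho_j(\eta)=\rho_{j-1}\big(\eta\,[\rho_{j-1}(\eta)^{n_j},x]^{-1}\big),\\
w_j=\big(\rho_{j-1}(Y_j)\,\rho_{j-1}(Y_{j-1})^{-1}\big)^{n_j}.
\end{gather*}
The word $w_j$ becomes trivial when $\alpha_j$ is deleted, as required. By induction $\kappa_\eta(\rho_j)=D_j$, and therefore
\begin{equation}\label{eq: kappa}
\kappa_{\alpha_i}\big(\alpha_j[w_j,x]^{-1}\big)=\delta_{ij}d_j.
\end{equation}

Let $G_0$ be generated by $x,\alpha_1,\dots,\alpha_k$ subject to the $k$ relations \eqref{eq: relation}. If $\rho_{j-1}(Y_{j-1})=1$ in $G_0$, then $\alpha_j=[\rho_{j-1}(Y_j)^{n_j},x]$. Thus $\alpha_j$ and $Y_{j-1}$ are words in $x$ and $Y_j$, and $\rho_j(Y_j)=\rho_{j-1}(Y_{j-1})=1$. By induction, $G_0$ is generated by $x$ and $Y$. Write $\alpha_i=\theta_i(Y)$ in $G_0$, where $\theta_i(\eta)$ is a word in $x$ and $\eta$. By \eqref{eq: kappa}, the relations preserve $\kappa_{\alpha_i}$ modulo $d_i$, so $\kappa_\eta(\theta_i)\equiv1\pmod{d_i}$. In $G_i=G_0/\langle\langle\alpha_i\rangle\rangle$ we have $\theta_i(Y)=1$.

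Fix $i\geq1$. Starting from $(u_1,\dots,u_{2g})=(Y,\beta_i,1,\dots,1)$, consider the moves
\[
u_l\mapsto u_lu_s^{\pm1}\quad(s\geq2,\ l\neq s),\qquad u_l\mapsto u_l\,\theta_i(u_1)^{\pm1}\quad(l\geq2).
\]
They preserve two properties:
\begin{enumerate}
\item[(i)] $x,u_1,\dots,u_{2g}$ generate the same subgroup as $x,Y,\beta_i$;
\item[(ii)] the words $\bar u_l$ obtained by deleting $\beta_i$ represent $(Y,1,\dots,1)$ in $G_i$.
\end{enumerate}
On the vector $(\kappa_{\beta_i}(u_l))_l\in(\Z/d_i)^{2g}$ they induce all elementary operations. These act transitively on unimodular vectors, so we can achieve $\kappa_{\beta_i}(u_l)\equiv\psi_i(y_l)\pmod{d_i}$. Put $v_{i,l}=u_l\bar u_l^{-1}$, which lies in the normal closure of $\beta_i$. Having done this for every $i$, set
\[
g_1=v_{1,1}\cdots v_{k,1}\,Y,\qquad g_l=v_{1,l}\cdots v_{k,l}\quad(l\geq2).
\]
Then $\kappa_{\alpha_j}(g_l)=\delta_{1l}$ for every $j$. We use $\phi(y_l)=\delta_{1l}$ and $\psi_j(y_l)=\kappa_{\beta_j}(g_l)$ as the integral lifts in \eqref{eq: B}.

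The group of $S_0$ is a quotient of $G_0$, so it is generated by $x$ and $g_1=Y$. For $i\geq1$, the group of $S_i$ is a quotient of $G_i*\langle\beta_i\rangle$. There $g_l=u_l$ by (ii), so $x$ and the $g_l$ generate by (i). In each case the relations $[g_l,x]=1$ make $x$ central. The group of a connected surface is normally generated by a meridian, and hence every $S_i$ has group $\Z$.

\emph{The intersection forms.} The arcs lift to a framed link in $\Sigma(U)=S^3$. Denote the entries of its linking matrix by $e\cdot e'$. Before the $b_j$ were moved, surgery on one lift from each pair gave $\#^k(S^1\times S^2)$, so each such sublink had zero linking matrix. The moves cross $b_j$ only with $a_j$. Thus all entries among the $a_j$ and $b_j$ vanish, apart from the $a_j\cdot b_j$.

Fix a lift of the base point, and orient $\tilde a_j,\tilde b_j$ so that the lifts of $\alpha_j,\beta_j$ are positive meridians. The covering involution reverses these meridians. Hence $\kappa_{\alpha_j}(w)$ and $\kappa_{\beta_j}(w)$ are the linking numbers of the lift of $w$ with $\tilde a_j$ and $\tilde b_j$. Moreover, $\tilde e$ is isotopic to a lift of the circle $r(e)$ which gives its relation. Orienting the $\tilde c_l$ in this way and using \eqref{eq: kappa}, we find
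\[
a_j\cdot b_j=\pm d_j,\qquad c_l\cdot a_j=2\phi(y_l),\qquad c_l\cdot b_j=2\psi_j(y_l).
\]
We may take the first sign to be $+$, by replacing $\beta_j$ with its inverse before choosing the $g_l$.

Each $c_l\cdot c_l$ is even, since double branched covers of oriented surfaces are spin. For $l\neq s$, the number $c_l\cdot c_s$ is then odd exactly when $\Sigma(U+c_l+c_s)$ is a $\Z/2$-homology sphere, that is, when $c_l$ and $c_s$ are interlaced. So $c_l\cdot c_s\equiv B(y_l,y_s)\pmod 2$. Crossings among the $c_l$ change an off-diagonal entry by $\pm2$ or a diagonal entry by $\pm4$, with either sign available. A stabilization changes a diagonal entry by $2$ in absolute value. These operations affect neither the relations nor the other entries, so we may assume that $c_l\cdot c_s=B(y_l,y_s)$ for all $l,s$.

The manifold $\Sigma(S_i)$ is obtained from $\natural^k(S^1\times D^3)$ by attaching $2$-handles along the lifts of the arcs outside $O_i$. Its second homology consists of the integral combinations of these lifts which have zero linking number with the lifts of the arcs in $O_i$. Its intersection form is the restriction of the linking matrix. Identify the combinations of the $c_l$ with $P$.

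If $a_j\in O_i$, a class with component $y\in P$ must have $b_j$-coefficient $-2\phi(y)/d_j$. If $b_j\in O_i$, it must have $a_j$-coefficient $-2\psi_j(y)/d_j$. The $d_j$ are odd and pairwise coprime, so these coefficients are integers exactly when $y$ lies in the $i$th sublattice of \eqref{eq: sublattices}. In either case the $j$th pair contributes $-8\phi(y)\psi_j(y)/d_j$ to the square of the class. The square is therefore $Q(y,y)$ by \eqref{eq: B}, and $\Sigma(S_i)$ has intersection form $Q_i$.

Finally, extend all the $S_i$ by a concordance from Lemma~\ref{lem: hyperbolic}. The inclusions of the old exteriors into the new ones are homotopy equivalences, and so are the inclusions of the double branched covers. Groups and intersection forms are thus unchanged, and we obtain infinitely many hyperbolic knots. \qed

\begin{remark}\label{rem: finite}
Up to isomorphism, only finitely many lattices are locally isomorphic to a given nondegenerate one. Also, a rational homology sphere bounds only finitely many simply connected $4$-manifolds with a given intersection form, up to homeomorphism \cite{Bo}. Hence Theorem~\ref{thm: covers} fails for the group $\Z$. In particular, for $G=\Z$ and fixed $n$, infinitely many of the surfaces in Theorem~\ref{thm: main} have homeomorphic double branched covers.
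\end{remark}

\subsection{Proof of Corollary \ref{cor: Stein}}

Apply the last construction to a complete list $Q_0,\dots,Q_k$ of the lattices locally isomorphic to $Q$. Each $S_i$ is built from births, transverse isotopies and Legendrian bands. The contact double branched cover of the trivial closed braid is the standard $\#^k(S^1\times S^2)$. A further birth corresponds to a Weinstein $1$-handle, and inserting a positive half twist corresponds to Legendrian surgery on the lifted arc \cite{Pl,HKP}. Thus each $\Sigma(S_i)$ is a Stein filling of the contact double cover of $(S^3,\xi_{st})$ branched along $K$. It is simply connected and has intersection form $Q_i$. The proof of Lemma~\ref{lem: hyperbolic} supplies infinitely many different hyperbolic manifolds $\Sigma(K)$. \qed

\appendix
\section{From locally isomorphic lattices to neighbors}

Here we construct the data used in the proof of Theorem~\ref{thm: lattices}. The method is that of Kneser's neighbors \cite{Kn}, with congruence conditions imposed on the indices. Write $\nu(y)=y\cdot y/2$. The integers $d$ and $d_j$ below may be negative.

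\begin{lemma}\label{lem: neighbor}
Let $L,L'$ be locally isomorphic even lattices of positive rank and odd determinant $\Delta$, and let $m$ be an odd integer prime to $\Delta$. There are an integer $d\equiv1\pmod{2m}$ prime to $\Delta$, a subgroup $P\subset L\otimes\Q$, and surjections $\phi,\psi\colon P\to\Z/d$ such that
\[
\ker\phi=L,\qquad\ker\psi\cong L',\qquad\nu\equiv-4\phi\psi/d\pmod\Z.
\]
\end{lemma}

\begin{proof}
The greatest common divisor of the values of $\nu$ divides $\Delta$. Divide both forms by it, keeping the original meaning of $\Delta$. We may then assume that $\nu$ is nonzero modulo every prime. Undoing this scaling only multiplies $\psi$ by a unit, and for the same reason we may ignore the factor $4$.

Let $H$ be the hyperbolic plane with isotropic basis $a,a'$ and $a\cdot a'=1$. By \cite[Corollary 1.13.4]{Ni}, an even lattice with a summand $H$ is unique in its genus, so $M=L\oplus H\cong L'\oplus H$. Hence there is an isotropic vector $b=v+xa+da'$, with $v\in L$, such that $b\cdot M=\Z$ and $b^\perp/b\cong L'$. We have $\nu(v)+xd=0$. We are free to change $b$ by the isometries
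\begin{align*}
E_u&\colon(v,x,d)\mapsto(v+xu,\ x,\ d-v\cdot u-x\nu(u)),\\
E'_u&\colon(v,x,d)\mapsto(v+du,\ x-v\cdot u-d\nu(u),\ d)\qquad(u\in L).
\end{align*}

The function $u\mapsto d-v\cdot u-x\nu(u)$ does not vanish identically modulo any prime. Otherwise the prime would divide $d$. It would also divide $x$, by polarization, since the bilinear form is nonzero modulo every prime. It would then divide $v\cdot L$, contradicting $b\cdot M=\Z$. By the Chinese remainder theorem, some $E_u$ makes $d$ prime to $2m\Delta$.

Next, some $E'_u$ makes $\nu(v)$, and therefore $x$, a unit modulo $m$. Modulo $m$ the form $\nu$ is nondegenerate of rank at least two, so it represents every unit. Choose $u\equiv0\pmod{2\Delta}$ with $\nu(v+xu)\equiv-x\pmod m$, and apply $E_u$. The new $d$ is congruent to $1$ modulo $2m$ and is prime to $\Delta$.

In this last step we can also make $(v,d)\in L\oplus\Z$ primitive. A prime dividing it cannot divide $2m\Delta x$, because $b$ is primitive. So there is nothing to do if $x=0$. If $x\neq0$, vary $u$ in its class modulo $2m\Delta$ so that the first coordinate of $v+xu$ is nonzero, and the second is divisible by none of the primes which divide the first but not $2m\Delta x$.

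Now $P=M/\langle a,b\rangle$ is torsion free. Since $a\cdot b=d\neq0$, orthogonal projection embeds it in $\langle a,b\rangle^\perp\otimes\Q$. Pairing with $a$ and with $b$ defines surjections $\phi,\psi\colon P\to\Z/d$, whose kernels are $a^\perp/a=L$ and $b^\perp/b\cong L'$. On the projection of $y\in M$, the form $\nu$ takes the value $\nu(y)-(a\cdot y)(b\cdot y)/d$, as required.
\end{proof}

\begin{proposition}\label{prop: arithmetic}
Let $Q_0,\dots,Q_k$ be locally isomorphic even lattices of positive rank and odd determinant. There are integers $d_j\equiv1\pmod{2d_1\cdots d_{j-1}}$ with product $D$, a finitely generated free abelian group $P$ with a rational symmetric bilinear form $Q$, and surjections $\phi\colon P\to\Z/D$ and $\psi_j\colon P\to\Z/d_j$, such that \eqref{eq: sublattices} holds and the form \eqref{eq: B} is integral and even.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem: neighbor} successively to $L=Q_0$, $L'=Q_j$ and $m=d_1\cdots d_{j-1}$, obtaining $d_j$, $P_j$, $\phi_j$ and $\psi_j$. The $d_j$ are pairwise coprime. Let $P=\sum_jP_j\subset Q_0\otimes\Q$. Its localization agrees with that of $P_j$ at the primes dividing $d_j$, and with that of $Q_0$ at the primes not dividing $D$. So $\phi_j$ and $\psi_j$ extend uniquely to $P$, and the $\phi_j$ combine into a surjection $\phi\colon P\to\Z/D$.

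Checking one prime at a time, we see that the sublattices in \eqref{eq: sublattices} are $Q_0$ and $\ker(\psi_i|_{P_i})\cong Q_i$. In the same way, $\nu+4\phi\sum_j\psi_j/d_j$ takes integer values on $P$, which is the assertion about \eqref{eq: B}.
\end{proof}

\end{document}
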